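\documentclass{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\bi}{{\bar\imath}}
\newcommand{\bj}{{\bar\jmath}}
\newcommand{\M}{\Gamma_{\mathcal M}}
\newcommand{\AI}{\Gamma_A^{\mathrm{(I)}}}
\newcommand{\AII}{\Gamma_A^{\mathrm{(II)}}}
\newcommand{\Psl}{\mathfrak{psl}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
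\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Weyl groups of fine gradings via fixed points]{Weyl groups of fine gradings\\ on classical Lie algebras via fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weyl group of a grading consists of the permutations of its components that are induced by automorphisms of the algebra. Elduque and Kochetov determined these groups for the fine gradings on the classical simple Lie algebras other than $D_4$, the ground field being algebraically closed of characteristic not $2$. We give a short proof of their result. An anti-automorphism acts on the Weyl group of a fine grading on a matrix algebra, and one matrix product determines its fixed points. For series $B$, $C$ and $D$, the Weyl groups are subgroups of this fixed point group. For the outer gradings in series $A$, they are extensions of it by the $2$-torsion of a torus.
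\end{abstract}

\maketitle

\section{Introduction}

Fine gradings on the classical simple Lie algebras were described over the complex numbers in \cite{HPP} and classified up to equivalence in \cite{E10}; see \cite[Chapter~3]{EKmon} for positive characteristic. Their Weyl groups were found for Pauli gradings in \cite{HPPT,Han} and, for all types except $D_4$ and in any characteristic other than $2$, by Elduque and Kochetov \cite{EK}, building on their work on matrix algebras \cite{EKmat}. The central result is \cite[Theorem~3.12]{EK}, which concerns a graded matrix algebra $\cR$ with an anti-automorphism $\vphi$. Its proof encodes $\vphi$ by a sesquilinear form on a graded module, constructs representatives for each factor of the answer and works out the relations among them, first for series $A$ and then for the other series. The passage to Lie algebras relies on universal grading groups and automorphism group schemes. For compact groups, and hence over the complex numbers, Yu \cite{Yu} has another treatment, which analyzes the maximal abelian subgroups of each family of classical groups block by block.

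Our aim is to obtain the full result of \cite{EK}, with all the semidirect decompositions and actions, from a single computation. A fine $\vphi$-grading is a coarsening of a fine grading on $\cR$ whose diagonal group $Q$ is normalized by $\vphi$. So $\vphi$ acts on the Weyl group $W_0=\Norm(Q)/Q$ of the finer grading, which is easy to find. We read off the fixed subgroup $W_0^\vphi$ from the product $\Psi\vphi(\Psi)$, where $\Psi$ is a block monomial matrix. All the semidirect products are already visible inside $W_0$, and lifting an element of $W_0^\vphi$ amounts to extracting a square root in a torus. Thus no lifts have to be written down or multiplied, and graded modules, universal groups and group schemes are not needed.

The model for this argument is the familiar folding of a Weyl group by a diagram automorphism; compare the exact sequence in \cite[Proposition~2.4]{We}, where a maximal torus plays the role of $Q$. The description of Weyl groups of gradings by normalizers is standard \cite{PZ,HPPT,Yu}. Besides the Skolem--Noether theorem, our proofs use one outside result, the classical description of the automorphisms of the Lie algebras in question. The classification of fine gradings only serves to guarantee that the gradings treated here are all there are.

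Section~\ref{se:generalities} fixes the terminology. Section~\ref{se:matrix} contains the computation for matrix algebras (Theorem~\ref{th:main}). The Weyl groups are deduced in Section~\ref{se:A} for series $A$ (Theorems~\ref{th:AI} and~\ref{th:AII}) and in Section~\ref{se:BCD} for series $B$, $C$ and $D$ (Theorem~\ref{th:BCD}).

\section{Generalities on gradings}\label{se:generalities}

Throughout, $\FF$ is an algebraically closed field with $\chr\FF\ne2$, algebras are finite-dimensional, and grading groups are abelian. Let $\Gamma:\cA=\bigoplus_{g\in G}\cA_g$ be a grading. Its \emph{components} are the nonzero $\cA_g$, and it is \emph{fine} if no group grading properly refines it. Two gradings are \emph{equivalent} if an isomorphism of algebras carries the components of one onto those of the other.

\begin{df}[\cite{PZ}]
The subgroups $\Aut(\Gamma)\supset\Stab(\Gamma)\supset\Diag(\Gamma)$ of $\Aut(\cA)$ are formed by the automorphisms that, respectively, permute the components, preserve each component, and act as a scalar on each component. The \emph{Weyl group} is $W(\Gamma)=\Aut(\Gamma)/\Stab(\Gamma)$.
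\end{df}

We say that an abelian subgroup $H\subset\Aut(\cA)$ \emph{defines} $\Gamma$ if the components of $\Gamma$ are exactly the simultaneous eigenspaces of $H$. We write $\Cent(H)$ and $\Norm(H)$ for the centralizer and the normalizer of $H$ in $\Aut(\cA)$.

\begin{lemma}\label{lm:normalizer}
If $H$ defines $\Gamma$, then $\Stab(\Gamma)=\Cent(H)$. If, moreover, $H$ is equal to $\Cent(H)$ or to $\Diag(\Gamma)$, then $\Aut(\Gamma)=\Norm(H)$.
\end{lemma}

\begin{proof}
An automorphism commutes with $H$ if and only if it preserves every simultaneous eigenspace. The normalizer permutes these spaces, so $\Norm(H)\subset\Aut(\Gamma)$. For the reverse inclusion, note that $\Stab(\Gamma)$ and $\Diag(\Gamma)$ are normal in $\Aut(\Gamma)$.
\end{proof}

Let $\cR=M_n(\FF)$. Every automorphism of $\cR$ has the form $[\Psi]\colon X\mapsto\Psi X\Psi^{-1}$, with $\Psi$ unique up to a scalar. For an involution $\vphi$, let $\cK(\cR,\vphi)$ be the Lie algebra $\{X\in\cR\mid\vphi(X)=-X\}$. The following is classical; see \cite{St} and \cite[\S3]{BK}.

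\begin{theorem}\label{th:classical}
\begin{enumerate}
\item[1)] Let $n\ge3$, and $n\ge4$ if $\chr\FF=3$. The group formed by the automorphisms of $\cR$ and the negatives of its anti-automorphisms maps isomorphically onto $\Aut(\Psl_n(\FF))$.
\item[2)] Let $\vphi$ be a symplectic involution with $n\ge4$, or an orthogonal involution with $n\ge5$, $n\ne8$. The group of automorphisms of $\cR$ commuting with $\vphi$ maps isomorphically onto $\Aut(\cK(\cR,\vphi))$.\qed
\end{enumerate}
\end{theorem}

\section{Fine gradings and $\vphi$-gradings on matrix algebras}\label{se:matrix}

\subsection{Fine gradings and their Weyl groups}\label{sse:fine}

Let $T=\prod_{i=1}^r(\langle a_i\rangle\times\langle b_i\rangle)$, where $a_i$ and $b_i$ have the same order $\ell_i$, not divisible by $\chr\FF$. Let $\cD=\bigotimes_i M_{\ell_i}(\FF)$. In the $i$-th factor take the Pauli matrices: $X_{a_i}=\diag(\omega_i^{\ell_i-1},\ldots,\omega_i,1)$, with $\omega_i$ a primitive $\ell_i$-th root of unity, and the cyclic shift matrix $X_{b_i}$. The ordered monomials in these form a basis $\{X_t\mid t\in T\}$ of $\cD$ such that
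\begin{equation}\label{eq:Pauli}
X_uX_t=\beta(u,t)X_tX_u\in\FF^\times X_{ut},
\end{equation}
where $\beta$ is a nondegenerate alternating bicharacter. Let $\Aut(T,\beta)$ be the group of automorphisms of $T$ preserving $\beta$.

Put $\cR=M_k(\FF)\otimes\cD=M_k(\cD)$, and regard both tensor factors as subalgebras. Let $\cE\cong\FF^k$ be the algebra of diagonal matrices $\lambda=(\lambda_1,\ldots,\lambda_k)$ in $M_k(\FF)$, and set
\[
S=\{[\lambda]\mid\lambda\in\cE^\times\},\qquad
Q=\{[\lambda X_t]\mid\lambda\in\cE^\times,\ t\in T\}\cong S\times T.
\]
We have
\begin{equation}\label{eq:eigen}
[\lambda X_t](E_{ij}\otimes X_u)=\lambda_i\lambda_j^{-1}\beta(t,u)\,E_{ij}\otimes X_u.
\end{equation}
Hence the fixed subalgebra of $Q$ is $\cE$, and $Q$ defines the grading $\M(T,k)$ whose components are the spaces $\cE X_u$ and the lines $\FF E_{ij}\otimes X_u$, $i\ne j$.

Each $\alpha\in\Aut(T,\beta)$ is realized by some $Y_\alpha\in\cD^\times$, in the sense that
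\begin{equation}\label{eq:Y}
Y_\alpha X_tY_\alpha^{-1}\in\FF^\times X_{\alpha(t)}\quad\text{for all }t\in T.
\end{equation}
Indeed, by a dimension count, the commutation rules and the equations $X_{a_i}^{\ell_i}=X_{b_i}^{\ell_i}=1$ are defining relations for $\cD$, and suitable multiples of the $X_{\alpha(a_i)}$ and $X_{\alpha(b_i)}$ satisfy them too. An automorphism of $\cD$ preserving all the lines $\FF X_t$ acts on them by a character $\beta(u,\cdot)$, so it is $[X_u]$. Thus $Y_\alpha$ is unique up to a factor in $\bigcup_u\FF^\times X_u$.

For $u\in T^k$, put $D_u=\diag(X_{u_1},\ldots,X_{u_k})$, and for $\pi\in\Sym(k)$, put $P_\pi=\sum_iE_{\pi(i),i}$. Embed $T$ diagonally in $T^k$, let $\Sym(k)$ permute the coordinates, and let $\Aut(T,\beta)$ act on each coordinate. Define
\[
W_0=(T^k/T)\rtimes\big(\Sym(k)\times\Aut(T,\beta)\big).
\]
The next statement says that $W_0$ is the Weyl group of $\M(T,k)$. Like the construction of $Y_\alpha$, it is in \cite[\S2]{EKmat}; see also \cite[\S2]{Yu}. We include a proof.

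\begin{proposition}\label{pr:W0}
We have $\Cent(Q)=Q$, and $(uT,\pi,\alpha)\mapsto[D_uP_\pi Y_\alpha]Q$ is an isomorphism $W_0\to\Norm(Q)/Q$.
\end{proposition}

\begin{proof}
Conjugation by $[D_uP_\pi Y_\alpha]$ preserves $Q$, on which it acts by
\begin{equation}\label{eq:action_Q}
[\lambda X_t]\mapsto[\lambda'X_{\alpha(t)}],\qquad\lambda'_i=\lambda_{\pi^{-1}(i)}\,\beta(u_i,\alpha(t)).
\end{equation}
By \eqref{eq:Pauli}, \eqref{eq:Y} and the uniqueness property of $Y_\alpha$, our map is a well-defined homomorphism. If \eqref{eq:action_Q} is the identity, then $\alpha=1$, next $\pi=1$ (take $t=e$), and finally all $u_i$ are equal. So both claims will follow from surjectivity.

Let $[\Psi]\in\Norm(Q)$. It preserves $\cE$ and therefore permutes the idempotents $E_{ii}$, so $\Psi=\diag(d_1,\ldots,d_k)P_\pi$ with $d_i\in\cD^\times$. Since $[\Psi X_t\Psi^{-1}]\in Q$, there is $\alpha(t)\in T$, independent of $i$, with $d_iX_td_i^{-1}\in\FF^\times X_{\alpha(t)}$. Then $\alpha\in\Aut(T,\beta)$ by \eqref{eq:Pauli}, and $d_i\in\FF^\times X_{u_i}Y_\alpha$ for some $u_i\in T$.
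\end{proof}

From now on we identify $\Norm(Q)/Q$ with $W_0$.

\subsection{Fine $\vphi$-gradings}

For the rest of this section, $T$ is an elementary $2$-group, possibly trivial. The transpose of $X_t$ is then $X_t^\top=X_t^{-1}=\beta(t)X_t$ for a sign $\beta(t)$. Write $k=q+2s$ and fix $\tau=(t_1,\ldots,t_q)\in T^q$ and $\mu=(\mu_1,\ldots,\mu_s)\in(\FF^\times)^s$. Put $t_i=e$ for $i>q$. Let $i\mapsto\bi$ be the permutation of $\{1,\ldots,k\}$ that fixes $1,\ldots,q$ and interchanges $q+2j-1$ and $q+2j$ for $j=1,\ldots,s$.

\begin{df}\label{df:phi}
Let $G$ be the abelian group obtained by adjoining to $T$ generators $g_1,\ldots,g_k$, subject to the condition that $g_ig_\bi t_i$ be independent of $i$. The grading $\M(T,q,s,\tau)$ on $\cR$ is given by $\deg(E_{ij}\otimes X_t)=g_itg_j^{-1}$. The anti-automorphism $\vphi=\vphi_{\tau,\mu}$ is given by
\[
\vphi(X)=\Phi^{-1}X^\top\Phi,\qquad\Phi=\sum_iE_{i\bi}\otimes\Phi_i,
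\]
where $\Phi_i=X_{t_i}$ for $i\le q$, $\Phi_{q+2j-1}=1$ and $\Phi_{q+2j}=\mu_j$. If $(q,s)=(2,0)$, we always require $t_1\ne t_2$.
\end{df}

Up to equivalence, these pairs are the \emph{fine $\vphi$-gradings} of \cite[\S3]{E10}, in the form given in \cite[\S3.1]{EK}. Directly from the definition,
\begin{gather}
\vphi(E_{ij}\otimes d)=E_{\bj\,\bi}\otimes\Phi_j^{-1}d^\top\Phi_i,\label{eq:phi}\\
\vphi^2=[\veps],\qquad\veps=\Phi^{-1}\Phi^\top=\big(\beta(t_1),\ldots,\beta(t_q),\mu_1^{-1},\mu_1,\ldots,\mu_s^{-1},\mu_s\big)\in\cE.\label{eq:phi2}
\end{gather}

Transposing \eqref{eq:Y}, we find that $[Y_\alpha Y_\alpha^\top]$ multiplies $X_t$ by $\beta(\alpha^{-1}(t))\beta(t)$. Hence $Y_\alpha Y_\alpha^\top\in\FF^\times X_{t_\alpha}$, where $t_\alpha\in T$ is determined by $\beta(t_\alpha,t)=\beta(\alpha^{-1}(t))\beta(t)$ for all $t$. Consequently,
\begin{equation}\label{eq:twisted}
Y_\alpha X_tY_\alpha^\top\in\FF^\times X_{\alpha(t)t_\alpha}.
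\end{equation}
So $\alpha\cdot t=\alpha(t)t_\alpha$ is an action of $\Aut(T,\beta)$ on $T$, coming from congruence of matrices. It is the \emph{twisted action} of \cite{EK}.

\begin{df}
Let $\Sigma$ be the multiset $\{t_1,\ldots,t_q\}$, and let $\Sym\Sigma$ be the group of all $\pi\in\Sym(q)$ with $t_{\pi(i)}=t_i$ for every $i$. An element $\gamma=(c,\alpha)$ of $T\rtimes\Aut(T,\beta)$ acts on $T$ by $\gamma(t)=\alpha(t)c$. We denote by $\Aut^*\Sigma$ the stabilizer of $\Sigma$ for this action. The stabilizer of $\Sigma$ for the twisted action is denoted by $\Aut\Sigma$ and identified with the subgroup of $\Aut^*\Sigma$ given by $c=t_\alpha$.
\end{df}

For $\gamma\in\Aut^*\Sigma$, there is a unique $\pi_\gamma\in\Sym(q)$ that satisfies $t_{\pi_\gamma(i)}=\gamma(t_i)$ and is increasing on each set $\{i\le q\mid t_i=t\}$. The map $\gamma\mapsto\pi_\gamma$ is a homomorphism.

The groups that occur in the answer are subgroups of $W_0$. Identify $T^{q+s}$ with $\{u\in T^k\mid u_i=u_\bi\text{ for all }i\}$. The permutations commuting with $i\mapsto\bi$ form the group $\Sym(q)\times(\ZZ_2^s\rtimes\Sym(s))$, where $\ZZ_2^s$ acts within the pairs $\{q+2j-1,q+2j\}$ and $\Sym(s)$ permutes the pairs, keeping the order in each. Thus $W_0$ contains
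\[
K=\big((T^{q+s}/T)\times\ZZ_2^s\big)\rtimes\big(\Sym\Sigma\times\Sym(s)\big).
\]
Here $\Sym\Sigma$ permutes the first $q$ coordinates of $T^{q+s}$ and centralizes $\ZZ_2^s$, while $\Sym(s)$ permutes the last $s$ coordinates of $T^{q+s}$ and the coordinates of $\ZZ_2^s$.

Let $v_c\in T^k$ have the entry $c$ in positions $q+2,q+4,\ldots,q+2s$ and $e$ elsewhere. Since $\Sym(q)$ fixes $v_c$, the map
\[
\rho\colon\Aut^*\Sigma\to W_0,\qquad\gamma=(c,\alpha)\mapsto(v_cT,\pi_\gamma,\alpha),
\]
is a homomorphism. Conjugation by $\rho(\gamma)$ preserves $K$. Namely, it is trivial on $\Sym(s)$, it agrees with conjugation by $\pi_\gamma$ on $\Sym\Sigma$, and it sends $\big((u_1,\ldots,u_{q+s})T,x\big)\in(T^{q+s}/T)\times\ZZ_2^s$ to
\begin{equation}\label{eq:action_K}
\Big(\big(\alpha(u_{\pi_\gamma^{-1}(1)}),\ldots,\alpha(u_{\pi_\gamma^{-1}(q)}),\alpha(u_{q+1})c^{x_1},\ldots,\alpha(u_{q+s})c^{x_s}\big)T,\;x\Big),
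\end{equation}
because both entries of $v_c\,x(v_c)^{-1}$ in the $j$-th pair equal $c^{x_j}$. The products $K\rtimes\Aut^*\Sigma$ and $K\rtimes\Aut\Sigma$ will always refer to this action.

\subsection{Automorphism groups of fine $\vphi$-gradings}

Let $\Gamma=\M(T,q,s,\tau)$ and $\vphi=\vphi_{\tau,\mu}$. For $\psi=[\Psi]\in\Aut(\cR)$, consider the commutator
\[
\xi(\psi)=\psi\vphi\psi^{-1}\vphi^{-1}=[\Psi\vphi(\Psi)].
\]
The groups to be computed are
\begin{align*}
\Aut^*(\Gamma,\vphi)&=\{\psi\in\Aut(\Gamma)\mid\xi(\psi)\in\Diag(\Gamma)\},\\
\Aut(\Gamma,\vphi)&=\{\psi\in\Aut(\Gamma)\mid\xi(\psi)=1\},\\
\Stab(\Gamma,\vphi)&=\{\psi\in\Stab(\Gamma)\mid\xi(\psi)=1\}.
\end{align*}
By \eqref{eq:phi}, we have $\vphi(\lambda)_i=\lambda_\bi$ for $\lambda\in\cE$, and
\begin{equation}\label{eq:xi_Q}
\xi([\lambda X_t])=[\nu],\qquad\nu_i=\lambda_i\lambda_\bi\,\beta(t,t_i).
\end{equation}
In particular, $\vphi$ normalizes $Q$, so it acts on $W_0$ by conjugation. Put
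\begin{align*}
M&=\{\psi\in\Norm(Q)\mid\xi(\psi)\in Q\},\\
H&=\{x\in Q\mid\xi(x)=1\},\\
S_+&=\{[\lambda]\in S\mid\vphi(\lambda)=\lambda\}\cong(\FF^\times)^{q+s}/\FF^\times.
\end{align*}
Thus $M/Q$ is the fixed subgroup $W_0^\vphi$.

We will need a few explicit elements of $H$. Fix $z\in\FF^\times$ with $z^{2k}\ne1$. For $i\le q$, let $h_i\in\cE$ have the entry $-1$ in position $i$. For $i>q$, let it have the entries $z$ and $z^{-1}$ in positions $i$ and $\bi$. In both cases the remaining entries are $1$. Then $[h_i]\in H$, and the $i$-th entry of $h_i$ differs from all its other entries.

\begin{lemma}\label{lm:H}
\begin{enumerate}
\item[1)] The map $\xi\colon Q\to S_+$ is a surjective homomorphism with kernel $H$, and it commutes with conjugation by $M$. Moreover, $Q=HS_+$ and $H\cap S_+=\{\pm1\}^{q+s}/\{\pm1\}$.
\item[2)] For every $\psi\in M$, we have $\xi(Q\psi)=S_+\,\xi(\psi)$.
\item[3)] The group $H$ defines $\Gamma$, and $M\subset\Norm(H)\subset\Norm(Q)$.
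\end{enumerate}
\end{lemma}

\begin{proof}
1) By \eqref{eq:xi_Q}, $\xi$ is a homomorphism $Q\to S_+$ whose restriction to $S_+$ is the squaring map. Squaring is onto, so $Q=HS_+$, and its kernel is $H\cap S_+$. For $\psi\in M$, the actions of $\psi$ and $\vphi$ on $Q$ commute, because $\xi(\psi)$ lies in the abelian group $Q$. Hence conjugation by $\psi$ commutes with $\xi$ on $Q$.

2) For $x\in Q$, we have $\xi(x\psi)=x\xi(\psi)x^{-1}\xi(x)=\xi(x)\xi(\psi)$.

3) A character $\chi\colon G\to\FF^\times$ is given by its restriction $\beta(t,\cdot)$ to $T$ and the values $\lambda_i=\chi(g_i)$. By \eqref{eq:xi_Q}, the relations of $G$ say exactly that $[\lambda X_t]\in H$. By \eqref{eq:eigen}, this automorphism acts on $\cR_g$ as $\chi(g)$. Since $G/T\cong\ZZ^{s+1}\times\ZZ_2^{\max(q-1,0)}$, the torsion subgroup of $G$ is a $2$-group, so the characters separate the elements of $G$. Thus $H$ defines $\Gamma$.

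The inclusion $M\subset\Norm(H)$ follows from 1). An element of $\cR$ fixed by $H$ commutes with all $h_i$, so it is block diagonal, and then it is fixed by $HS=Q$. Hence the fixed subalgebra of $H$ is $\cE$. It follows that $\Norm(H)$ preserves $\cE$, so it normalizes $S$ and $HS=Q$.
\end{proof}

The next lemma is the computation announced in the introduction.

\begin{lemma}\label{lm:fixed}
The homomorphism $\rho$ is injective and $W_0^\vphi=K\rtimes\rho(\Aut^*\Sigma)$. If the image of $\psi\in M$ lies in the coset $K\rho(c,\alpha)$, then $\xi(\psi)\in[X_{ct_\alpha}]S$.
\end{lemma}

\begin{proof}
An element of $\Norm(Q)$ has the form $\psi=[\Psi]$ with $\Psi=\lambda D_uP_\pi Y_\alpha$. By \eqref{eq:phi}, the matrix $\Psi\vphi(\Psi)$ is block diagonal if and only if $\pi$ commutes with $i\mapsto\bi$. In that case its $i$-th block is a nonzero multiple of
\[
X_{u_i}\big(Y_\alpha X_{t_{\pi^{-1}(i)}}Y_\alpha^\top\big)X_{u_\bi}X_{t_i}.
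\]
In view of \eqref{eq:twisted}, we have $\psi\in M$ if and only if $\pi$ commutes with $i\mapsto\bi$ and there is $c\in T$ such that
\begin{equation}\label{eq:key}
u_iu_\bi\,\alpha(t_{\pi^{-1}(i)})\,t_i=c\quad\text{for all }i=1,\ldots,k,
\end{equation}
and then $\xi(\psi)\in[X_{ct_\alpha}]S$.

Put $\gamma=(c,\alpha)$. The equations \eqref{eq:key} with $i\le q$ read $t_i=\gamma(t_{\pi^{-1}(i)})$. They say that $\gamma\in\Aut^*\Sigma$ and that the restriction of $\pi$ to $\{1,\ldots,q\}$ lies in $(\Sym\Sigma)\pi_\gamma$. The equations with $i>q$ read $u_iu_\bi=c$, that is, $u\in T^{q+s}v_c$. So the triples $(uT,\pi,\alpha)\in W_0^\vphi$ with a given $\gamma$ form the coset $K\rho(\gamma)$. Since a triple determines $\gamma$, distinct $\gamma$ give distinct cosets.
\end{proof}

We can now prove \cite[Theorem~3.12]{EK}. Part 3) is stated there for involutions; the slightly more general form below also gives the last assertion of Theorem~\ref{th:AII}.

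\begin{theorem}\label{th:main}
Let $\Gamma=\M(T,q,s,\tau)$ and $\vphi=\vphi_{\tau,\mu}$ be as in Definition~\ref{df:phi}.
\begin{enumerate}
\item[1)] $\Stab(\Gamma,\vphi)=\Diag(\Gamma)=H$.
\item[2)] There is an exact sequence
\[
1\to\ZZ_2^{q+s}/\ZZ_2\to\Aut^*(\Gamma,\vphi)/\Stab(\Gamma,\vphi)\to K\rtimes\Aut^*\Sigma\to1.
\]
The quotient acts on the kernel by permuting coordinates: $\Sym\Sigma$ and $\Aut^*\Sigma$ (through $\gamma\mapsto\pi_\gamma$) permute the first $q$, the group $\Sym(s)$ permutes the last $s$, and $(T^{q+s}/T)\times\ZZ_2^s$ acts trivially.
\item[3)] Suppose that $\mu_1=\cdots=\mu_s\in\{\pm1\}$, as is the case when $\vphi$ is an involution. Then the projection in 2) maps $\Aut(\Gamma,\vphi)/\Stab(\Gamma,\vphi)$ isomorphically onto $K\rtimes\Aut\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
1) As $\vphi$ commutes with $H$, it preserves the components of $\Gamma$. Therefore $H\subset\Diag(\Gamma)\subset\Stab(\Gamma,\vphi)$. Conversely, let $\psi\in\Stab(\Gamma,\vphi)$. It centralizes $H$, so it lies in $M$ by Lemma~\ref{lm:H}. Let $(uT,\pi,\alpha)$ be its image in $W_0$. It suffices to show that $\pi=1$, for then $\psi$ centralizes $HS=Q$, so $\psi\in Q$ by Proposition~\ref{pr:W0}, and $\xi(\psi)=1$ gives $\psi\in H$.

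Suppose that $(q,s)=(2,0)$. Since $H$ maps onto $Q/S=T$, we have $\alpha=1$. Then $\xi(\psi)=1$ forces $c=e$ in \eqref{eq:key}, so $t_{\pi(i)}=t_i$. As $t_1\ne t_2$, we get $\pi=1$.

In the other cases we compare eigenvalues, much as in \cite[\S3]{Yu}. Since $\psi$ commutes with $[h_i]$, permuting the entries of $h_i$ by $\pi$ yields $\zeta h_i$ for a scalar $\zeta$. If $i\le q$, then $k\ne2$, so the entries $1$ and $-1$ have different multiplicities and $\zeta=1$. If $i>q$, then $\zeta^k=1$ (take determinants) and $\zeta z\in\{1,z,z^{-1}\}$, so again $\zeta=1$. The $i$-th entry of $h_i$ occurs only once, whence $\pi(i)=i$.

2) By 1) and Lemma~\ref{lm:normalizer}, $\Aut(\Gamma)=\Norm(H)$. Lemma~\ref{lm:H} now gives
\[
\Aut^*(\Gamma,\vphi)=\{\psi\in M\mid\xi(\psi)\in H\},\qquad
\Aut(\Gamma,\vphi)=\{\psi\in M\mid\xi(\psi)=1\}.
\]
For any $\psi\in M$, the set $\xi(Q\psi)=S_+\xi(\psi)$ meets $H$, because $Q=HS_+$. Hence $\Aut^*(\Gamma,\vphi)/H$ maps onto $M/Q$, which is $K\rtimes\Aut^*\Sigma$ by Lemma~\ref{lm:fixed}. The kernel is $\{x\in Q\mid\xi(x)\in H\}/H$, and $\xi$ identifies it, compatibly with the action of $M$, with $H\cap S_+\cong\ZZ_2^{q+s}/\ZZ_2$. By \eqref{eq:action_Q}, a triple $(uT,\pi,\alpha)$ acts on this group through the permutation that $\pi$ induces on the $q+s$ sets $\{i,\bi\}$. This is the stated action.

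3) If $\vphi$ is an involution, then $\veps$ in \eqref{eq:phi2} is a scalar, which gives the condition on $\mu$. The map $\Aut(\Gamma,\vphi)\to M/Q$ has kernel $H$, and its image lies in $K\rtimes\Aut\Sigma$ by Lemma~\ref{lm:fixed}.

Conversely, let $\psi=[\Psi]\in M$ have image $(uT,\pi,\alpha)$ in $K\rtimes\Aut\Sigma$. By the same lemma, $\nu=\Psi\vphi(\Psi)$ belongs to $\cE$. For $i\le q$ we have $t_{\pi(i)}=\alpha(t_i)t_\alpha$. Congruence preserves symmetry and skew-symmetry, so \eqref{eq:twisted} gives $\beta(t_{\pi(i)})=\beta(t_i)$. Together with the hypothesis on $\mu$, this shows that $\Psi$ commutes with $\veps$, that is, $\vphi^2(\Psi)=\Psi$. Hence $\vphi(\nu)=\vphi^2(\Psi)\vphi(\Psi)=\nu$ and $\xi(\psi)\in S_+$. Then $\xi(Q\psi)=S_+$ contains $1$, so $Q\psi$ meets $\Aut(\Gamma,\vphi)$.
\end{proof}

\section{Series $A$}\label{se:A}

Let $\cR=M_n(\FF)$ and $\cL=\Psl_n(\FF)$, where $n\ge3$, and $n\ge4$ if $\chr\FF=3$. By Theorem~\ref{th:classical}, we may regard $\Aut(\cR)$ as a subgroup of index $2$ in $\Aut(\cL)$.

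\subsection{Classification of fine gradings}

Every fine grading on $\cL$ is equivalent to one of the following \cite{E10,EKmon}.

\begin{df}\label{df:AI}
Let $n=k\sqrt{|T|}$, with $T$ as in \S\ref{sse:fine} and with $k\ge3$ whenever $T$ is an elementary $2$-group. Then $\AI(T,k)$ is the grading that $\M(T,k)$ induces on the subquotient $\cL$ of $\cR$. Thus it is the grading on $\cL$ defined by $Q$.
\end{df}

\begin{df}\label{df:AII}
Let $n=(q+2s)\sqrt{|T|}$, and take $\M(T,q,s,\tau)$ and $\vphi$ as in Definition~\ref{df:phi}, with all $\mu_j=1$. Then $\AII(T,q,s,\tau)$ is obtained by splitting each component into eigenspaces of $\vphi$ and passing to $\cL$. Thus it is the grading on $\cL$ defined by $\widetilde H=H\cup H\theta$, where $\theta=-\vphi$. (This is a group because $\theta^2=[\veps]\in H$.)
\end{df}

\subsection{Weyl groups of fine gradings}

Let $\sigma\in\Aut(\cL)$ be given by $X\mapsto-X^\top$. We let $\sigma$ act on $T$ by inverting every $a_i$ and fixing every $b_i$. This action replaces $\beta$ by $\beta^{-1}$, so it normalizes $\Aut(T,\beta)$, and we obtain a group $\overline{\Aut}(T,\beta)=\Aut(T,\beta)\rtimes\langle\sigma\rangle$ acting on $T$. The next two results are Theorems~4.6 and~4.7 of \cite{EK}.

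\begin{theorem}\label{th:AI}
For $\Gamma=\AI(T,k)$ as in Definition~\ref{df:AI},
\[
W(\Gamma)\cong(T^k/T)\rtimes\big(\Sym(k)\times\overline{\Aut}(T,\beta)\big),
\]
where $\Sym(k)$ permutes the coordinates and $\overline{\Aut}(T,\beta)$ acts on each of them.
\end{theorem}

\begin{proof}
We have $\sigma[\Psi]\sigma^{-1}=[(\Psi^\top)^{-1}]$ and $(X_t^\top)^{-1}=X_{\sigma(t)}$. Hence $\sigma$ acts on $Q$ by $[\lambda X_t]\mapsto[\lambda^{-1}X_{\sigma(t)}]$ and on $W_0$ by $(uT,\pi,\alpha)\mapsto(\sigma(u)T,\pi,\sigma\alpha\sigma^{-1})$. So the normalizer of $Q$ in $\Aut(\cL)$, taken modulo $Q$, is $W_0\rtimes\langle\sigma\rangle$, which is the group in the statement.

By Lemma~\ref{lm:normalizer} and Proposition~\ref{pr:W0}, it remains to see that no element $(uT,\pi,\alpha)\sigma$ acts trivially on $Q$. If one does, then $\alpha\sigma$ is trivial on $Q/S=T$, so $\beta=\beta^{-1}$ and $T$ is an elementary $2$-group. Then $k\ge3$. But for $\lambda=(z,1,\ldots,1)$ with $z^2\ne1$, no permutation of the entries of $\lambda^{-1}$ is proportional to $\lambda$, a contradiction.
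\end{proof}

\begin{theorem}\label{th:AII}
For $\Gamma=\AII(T,q,s,\tau)$ as in Definition~\ref{df:AII}, the group $W(\Gamma)$ has a normal subgroup $N\cong\ZZ_2^{q+s-1}$ with
\[
W(\Gamma)/N\cong\Big(\big((T^{q+s}/T)\times\ZZ_2^s\big)\rtimes\big(\Sym\Sigma\times\Sym(s)\big)\Big)\rtimes\Aut^*\Sigma,
\]
all actions being those of Section~\ref{se:matrix}. It also has a subgroup isomorphic to $K\rtimes\Aut\Sigma$ that meets $N$ trivially.
\end{theorem}

\begin{proof}
Let $\Gamma'=\M(T,q,s,\tau)$. We have $\Aut(\cL)=\Aut(\cR)\widetilde H$ and $\Aut(\cR)\cap\widetilde H=H$. An element $\psi\in\Aut(\cR)$ centralizes $\widetilde H$ if and only if it lies in $\Stab(\Gamma',\vphi)=H$. It normalizes $\widetilde H$ if and only if it normalizes $H$ and $\xi(\psi)\in H$, that is, $\psi\in\Aut^*(\Gamma',\vphi)$. Hence $\widetilde H$ is its own centralizer in $\Aut(\cL)$, and Lemma~\ref{lm:normalizer} gives
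\[
W(\Gamma)=\Aut^*(\Gamma',\vphi)\widetilde H/\widetilde H\cong\Aut^*(\Gamma',\vphi)/H.
\]
Now apply parts 2) and 3) of Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
The extension in Theorem~\ref{th:AII} need not split. Take $n=4$, $T=\langle a\rangle\times\langle b\rangle\cong\ZZ_2^2$, $(q,s)=(2,0)$ and $\tau=(e,a)$. Let $\Psi=\diag(1,\sqrt{-1}\,X_b)$ and $P=P_{(12)}$. Then $\Psi\vphi(\Psi)=1$ and $P\vphi(P)=X_a$, with $[X_a]\in H$, so $[\Psi]$ and $[P]$ represent elements of $W(\Gamma)$. Their commutator $[\diag(X_b,-X_b)]$ lies in $Q$ but, by \eqref{eq:xi_Q}, not in $H$. Thus the central subgroup $N\cong\ZZ_2$ is generated by a commutator and has no complement.
\end{remark}

Two small algebras were left aside. For $\mathfrak{sl}_2(\FF)$, all automorphisms come from $\Aut(M_2(\FF))$, so Proposition~\ref{pr:W0} gives the Weyl groups $\Sym(2)$ and $\mathrm{Sp}_2(2)$ for the Cartan and Pauli gradings. The algebra $\Psl_3(\FF)$ in characteristic $3$ is excluded from the two theorems in \cite{EK} as well. Its fine gradings come from the octonions, whose Weyl groups are given in \cite[\S3]{EKmat}.

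\section{Series $B$, $C$ and $D$}\label{se:BCD}

Let $\cL=\mathfrak{sp}_n(\FF)$ with $n\ge4$ even, or $\cL=\mathfrak{so}_n(\FF)$ with $n\ge5$, $n\ne8$. Put $\delta=-1$ in the first case and $\delta=1$ in the second.

\subsection{Classification of fine gradings}

Up to equivalence, the fine gradings on $\cL$ are the following \cite{E10,EKmon}.

\begin{df}\label{df:BCD}
Let $n=(q+2s)\sqrt{|T|}$, and take $\Gamma'=\M(T,q,s,\tau)$ and $\vphi$ as in Definition~\ref{df:phi}, with $\beta(t_i)=\mu_j=\delta$ for all $i\le q$ and $j\le s$. Then $\Phi^\top=\delta\Phi$, so $\vphi$ is an involution and we may identify $\cL$ with $\cK(\cR,\vphi)$. The restriction of $\Gamma'$ to $\cL$ is denoted by $\Gamma_B(q,s)$, $\Gamma_C(T,q,s,\tau)$ or $\Gamma_D(T,q,s,\tau)$, according to the series. In series $B$ the number $n$ is odd, so $T$ is trivial.
\end{df}

\subsection{Weyl groups of fine gradings}

It remains to recover Theorems~5.6 and~5.7 of \cite{EK}.

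\begin{theorem}\label{th:BCD}
For each grading $\Gamma$ on $\cL$ in Definition~\ref{df:BCD},
\[
W(\Gamma)\cong\Big(\big((T^{q+s}/T)\times\ZZ_2^s\big)\rtimes\big(\Sym\Sigma\times\Sym(s)\big)\Big)\rtimes\Aut\Sigma,
\]
with the actions of Section~\ref{se:matrix}, where $c=t_\alpha$ in \eqref{eq:action_K}. In particular,
\[
W(\Gamma_B(q,s))\cong\Sym(q)\times\big(\ZZ_2^s\rtimes\Sym(s)\big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th:classical}, $\Aut(\cL)$ is the centralizer of $\vphi$ in $\Aut(\cR)$. Its subgroup $H$ defines $\Gamma$. By part 1) of Theorem~\ref{th:main} and Lemma~\ref{lm:normalizer}, the centralizer of $H$ in $\Aut(\cL)$ is $\Stab(\Gamma',\vphi)=H$, and its normalizer is $\Aut(\Gamma',\vphi)$. Applying Lemma~\ref{lm:normalizer} to $\cL$, we get $W(\Gamma)=\Aut(\Gamma',\vphi)/H$, which is $K\rtimes\Aut\Sigma$ by part 3) of Theorem~\ref{th:main}. If $T$ is trivial, then so is $\Aut\Sigma$, and $\Sym\Sigma=\Sym(q)$.
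\end{proof}

\end{document}
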